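\documentclass[11pt,leqno]{amsart}
\usepackage{amssymb}
\usepackage{array}

\newcommand{\mesh}{\mathbin{\#}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\cf}{\operatorname{cf}}
\newcommand{\Col}{\operatorname{Col}}
\newcommand{\MA}{\mathrm{MA}_{\aleph_1}}
\def\A{{\mathcal A}} \def\B{{\mathcal B}} \def\C{{\mathcal C}}
\def\F{{\mathcal F}} \def\G{{\mathcal G}} \def\H{{\mathcal H}}
\def\J{{\mathcal J}} \def\N{{\mathcal N}} \def\T{{\mathcal T}}
\def\U{{\mathcal U}} \def\Po{{\mathbb P}} \def\bb{{\mathfrak b}}
\def\0{\varnothing}

\newtheorem{prop}{Proposition}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[prop]{Example}
\newtheorem{question}[prop]{Question}

\begin{document}
\title[Bounds for tightness]{Bounds for the tightness of suprema and products of strongly Fr\'echet spaces}
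\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
After a strongly compact cardinal is L\'evy collapsed to $\omega_2$, the product of a strongly Fr\'echet space with any space of tightness at most $\omega_1$ has tightness at most $\omega_1$. Under PFA, the same bound holds for the product of an $\alpha_2$-Fr\'echet space with a strongly Fr\'echet space, and we show that no hypothesis can be weakened within Arhangel'skii's hierarchy. We give applications to productively Fr\'echet spaces, to groups and to function spaces.
\end{abstract}
\maketitle

\section{Introduction}

Countable tightness is easily lost in a product. It is lost in a product of two sequential fans \cite{Ar}, and even in a product of two Fr\'echet function spaces \cite{To93}. Much work has therefore gone into finding conditions on one factor that prevent this, e.g., \cite{Ar}, \cite{Mal}, \cite{JM1}, \cite{JM2}. Another line of work asks how large the tightness can become. For fans, this is tied to Fleissner's problem on collectionwise Hausdorff spaces \cite{LL}, \cite{EGKTT}, \cite{BL}. For arbitrary countably tight factors, an $\omega_1$-strongly compact cardinal is an upper bound, and consistently the least one is the exact bound \cite{Us}.

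A space is {\em productively $\kappa$-tight} if its product with every space of tightness at most $\kappa$ has tightness at most $\kappa$. Arhangel'skii \cite{Ar} and Jordan and Mynard \cite{JM2} characterized these spaces internally. Their criteria do not tell whether the strongly Fr\'echet spaces, the central class in the theory of products, satisfy them for some small $\kappa$. This is the problem that we study.

\begin{question}\label{q:main}
Is there a small cardinal $\kappa$ such that the product of any two strongly Fr\'echet spaces has tightness at most $\kappa$? Can all strongly Fr\'echet spaces be productively $\kappa$-tight?
\end{question}

The least conceivable value is $\omega_1$, and in $L$ there is no bound at all (Example \ref{ex:coherent}). A positive answer can thus only be a consistency result. We show that the optimal value $\omega_1$ is consistent for both parts of the question. We also show that the Proper Forcing Axiom (PFA) gives a different answer, in which the dividing line falls between the properties $\alpha_2$ and $\alpha_3$.

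Following \cite{JM2}, we work with filters. Two families of sets {\em mesh}, written $\F\mesh\G$, if each member of the first meets each member of the second. A set $A$ is identified with $\{A\}$ in this notation, so that a filter $\F$ on $X$ fails to mesh with $A\subseteq X$ exactly when $X\setminus A\in\F$. For meshing filters $\F$ and $\G$, their supremum $\F\vee\G$ is generated by the sets $F\cap G$, and we put
$$m(\F,\G)=\min\{|B|: B\mesh(\F\vee\G)\}.$$
A sequence is {\em finer} than $\F$ if it is eventually in each member of $\F$. We write $a\subseteq^* b$, and say that $b$ {\em almost contains} $a$, if $a\setminus b$ is finite. Two sets are {\em almost disjoint} if their intersection is finite. For set theory we refer to \cite{Jech}.

Section 2 reduces Question \ref{q:main} to the computation of $m(\F,\G)$. In section 3 we prove that all strongly Fr\'echet spaces are productively $\omega_1$-tight after a L\'evy collapse. Section 4 contains the bound under PFA, and section 5 contains three examples showing that it is sharp. In section 6 we put these results together.

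\section{Classes of filters and small meshing sets}

A filter $\F$ is {\em $\kappa$-tight} if every set that meshes with $\F$ has a subset of cardinality at most $\kappa$ that does. It is {\em Fr\'echet} if every set that meshes with $\F$ contains a sequence finer than $\F$. It is {\em strictly Fr\'echet} if, whenever $A_n\mesh\F$ for all $n$, there are $x_n\in A_n$ such that $(x_n)_n$ is finer than $\F$. It is {\em strongly Fr\'echet} if this holds for decreasing sequences $(A_n)_n$.

A {\em convergent set} of $\F$ is a countably infinite set that is almost contained in every member of $\F$. A Fr\'echet filter is {\em $\alpha_i$-Fr\'echet} \cite{Ar} if for all convergent sets $c_n$ ($n\in\omega$) there is a convergent set $c$ such that
\begin{itemize}
\item[($\alpha_1$)] $c_n\subseteq^* c$ for every $n$;
\item[($\alpha_2$)] $c\cap c_n$ is infinite for every $n$;
\item[($\alpha_3$)] $c\cap c_n$ is infinite for infinitely many $n$.
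\end{itemize}
It is well known, and easy to check, that $\alpha_2$-Fr\'echet is the same as strictly Fr\'echet and that
$$\alpha_1\text{-Fr\'echet}\Rightarrow\alpha_2\text{-Fr\'echet}\Rightarrow\alpha_3\text{-Fr\'echet}\Rightarrow\text{strongly Fr\'echet}\Rightarrow\text{Fr\'echet}.$$
A space has one of these properties if all its neighborhood filters $\N(x)$ do. A free filter $\F$ on $Z$ defines a space $Z_\F=Z\cup\{\infty\}$, in which the points of $Z$ are isolated and the neighborhoods of $\infty$ are the sets $F\cup\{\infty\}$ with $F\in\F$. This space has the same properties from our list as $\F$. We write $t(X)$ for the tightness of $X$.

\begin{lem}\label{lem:transfer}
\begin{enumerate}
\item Let each of $\mathbb J$ and $\mathbb D$ be the class of $\kappa$-tight, of strongly Fr\'echet or of strictly Fr\'echet filters. Assume that $m(\F,\G)\le\kappa$ for all meshing $\F\in\mathbb J$ and $\G\in\mathbb D$. If the neighborhood filters of $X$ are in $\mathbb J$ and those of $Y$ are in $\mathbb D$, then $t(X\times Y)\le\kappa$.
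\item If $\F$ and $\G$ are meshing free filters on $Z$, then $t(Z_\F\times Z_\G)\ge m(\F,\G)$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Let $(x,y)\in\cl A$. Let $\F$ and $\G$ be the filters on $A$ generated by the preimages of $\N(x)$ and $\N(y)$ under the two projections. A subset of $A$ meshes with $\F$ if and only if its first projection meshes with $\N(x)$. Lifting sets and sequences, we see that $\F\in\mathbb J$, and likewise $\G\in\mathbb D$. A set $B\subseteq A$ meshes with $\F\vee\G$ if and only if $(x,y)\in\cl B$, and the conclusion follows.

(2) The point $(\infty,\infty)$ is in the closure of $\{(z,z):z\in B\}$ if and only if $B\mesh(\F\vee\G)$.
\end{proof}

The next lemma is the only way in which strong Fr\'echetness enters our positive results. As usual, $\theta$ is a large enough regular cardinal.

\begin{lem}\label{lem:trace}
Let $\F$ be a Fr\'echet filter on $X$, and let $M\prec H(\theta)$ be countable with $X,\F\in M$.
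\begin{enumerate}
\item If $A\in M$ meshes with $\F$, then so does $A\cap M$.
\item If $\F$ is strongly Fr\'echet and $\H\in M$ is a filter on $X$ that meshes with $\F$, then some sequence in $X\cap M$ is finer than $\F$ and is eventually in each member of $\H\cap M$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) By elementarity, $M$ contains a sequence in $A$ that is finer than $\F$. Its terms belong to $M$.

(2) Choose a decreasing sequence $(H_n)_n$ in $\H\cap M$ such that every member of $\H\cap M$ contains some $H_n$. By (1), each $H_n\cap M$ meshes with $\F$. Apply strong Fr\'echetness to these sets.
\end{proof}

For a nonempty family $\A$ of infinite subsets of $Z$, let $\F(\A)$ be the filter of the subsets of $Z$ that almost contain every member of $\A$. A set meshes with $\F(\A)$ if and only if it has infinite intersection with some member of $\A$. Hence $\F(\A)$ is a free Fr\'echet filter. All our examples are of this form. The first one uses a standard object.

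\begin{ex}\label{ex:coherent}
Let $\kappa$ be regular and uncountable. Suppose that the functions $\varphi_\alpha:\alpha\to\mathbb Z$ ($\alpha<\kappa$) form a {\em nontrivial coherent family}: any two of them agree at all but finitely many points of their common domain, and no function on $\kappa$ agrees in this sense with all of them. Such a family exists in ZFC for $\kappa=\omega_1$. If $V=L$, one exists for every regular uncountable $\kappa$ that is not weakly compact \cite{BLH}.

Let $T_\alpha$ be the graph of $\varphi_\alpha$. On $Z=\kappa\times\mathbb Z$, put
$$\F=\F(\{T_\alpha:\omega\le\alpha<\kappa\}),\qquad
\G=\F(\{(\alpha\times\mathbb Z)\setminus T_\alpha:\omega\le\alpha<\kappa\}).$$
A countably infinite subset of $\alpha\times\mathbb Z$ is a convergent set of $\F$ if and only if it is almost contained in $T_\alpha$. Countably many convergent sets lie in a single $\alpha\times\mathbb Z$, so $\F$ is $\alpha_1$-Fr\'echet. The same holds for $\G$.

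If $F\in\F$ were disjoint from a member of $\G$, then $F\cap(\alpha\times\mathbb Z)$ would differ finitely from $T_\alpha$ for all $\alpha$. Then $F$ would differ finitely from the graph of a function that agrees with every $\varphi_\alpha$ modulo finite sets. Thus $\F\mesh\G$. On the other hand, $T_\alpha\cup(Z\setminus(\alpha\times\mathbb Z))\in\F$ and $Z\setminus T_\alpha\in\G$ have no common point in $\alpha\times\mathbb Z$. Therefore $m(\F,\G)=\kappa$.
\end{ex}

\section{Stability of $\omega_1$-tightness after a L\'evy collapse}

Let $\F$ and $\G$ be filters on $X$ and let $\kappa$ be infinite. We say that a poset $\Po$ {\em separates $\F$ from $\G$ at $\kappa$} if there are names $\dot F$ and $\dot G$ for disjoint subsets of $X$ such that, for every $B\subseteq X$ with $|B|\le\kappa$,
$$B\mesh\F\ \Longrightarrow\ \Vdash B\cap\dot F\ne\0,
\qquad\qquad
B\mesh\G\ \Longrightarrow\ \Vdash B\cap\dot G\ne\0 .$$

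\begin{prop}\label{prop:closed}
If a strongly Fr\'echet filter $\F$ meshes with a $\kappa$-tight filter $\G$, then no $\sigma$-closed poset separates $\F$ from $\G$ at $\kappa$.
\end{prop}
\begin{proof}
Suppose that $\Po$, $\dot F$ and $\dot G$ form a counterexample. For $p\in\Po$, let
$$E_p=\{x\in X: p\not\Vdash x\in\dot F\}.$$
We claim that $E_p\in\G$. Otherwise $X\setminus E_p$ meshes with $\G$, and so has a subset $B$ of cardinality at most $\kappa$ that meshes with $\G$. Then $p$ forces both $B\subseteq\dot F$ and $B\cap\dot G\ne\0$, which is impossible.

Let $M\prec H(\theta)$ be countable and contain $X,\F,\G,\Po$ and $\dot F$. By Lemma \ref{lem:trace}, there is a sequence $(x_k)_k$ in $X\cap M$ that is finer than $\F$ and is eventually in $E_p$ for each $p\in\Po\cap M$. Take any $p_0\in\Po\cap M$. Given $p_n\in M$, choose $k_n$, larger than the indices chosen before, with $x_{k_n}\in E_{p_n}$. By elementarity, some $p_{n+1}\le p_n$ in $M$ forces $x_{k_n}\notin\dot F$.

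The countable set $B=\{x_{k_n}:n\in\omega\}$ meshes with $\F$. But a lower bound of the $p_n$ forces $B\cap\dot F=\0$, a contradiction.
\end{proof}

\begin{thm}\label{th:levy}
Let $\kappa$ be regular and uncountable, and let $\mu>\kappa$ be strongly compact. In the extension by $\Col(\kappa,{<}\mu)$, we have $m(\F,\G)\le\kappa$ whenever a strongly Fr\'echet filter $\F$ meshes with a $\kappa$-tight filter $\G$. Consequently, every strongly Fr\'echet space is productively $\kappa$-tight there.
\end{thm}
\begin{proof}
Let $K$ be generic for $\Col(\kappa,{<}\mu)$. Suppose that in $V[K]$ the filters $\F$ and $\G$ live on an ordinal $\lambda$ and $m(\F,\G)>\kappa$.

In $V$, take the ultrapower $j:V\to N$ by a fine $\mu$-complete ultrafilter on $[\max(\lambda,\mu)]^{<\mu}$. The critical point of $j$ is $\mu$, and $N$ is closed under $\kappa$-sequences. There is $s\in N$ with $j[\lambda]\subseteq s\subseteq j(\lambda)$ and $|s|^N<j(\mu)$. We have
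$$j(\Col(\kappa,{<}\mu))=\Col(\kappa,{<}\mu)\times\Po,\quad\text{where }\Po=\Col(\kappa,[\mu,j(\mu))).$$
The poset $\Po$ is $\sigma$-closed in $V[K]$, because $K$ adds no countable sequence of ground model sets.

Let $H$ be $\Po$-generic over $V[K]$. Then $j$ extends to an elementary embedding $j:V[K]\to N[K][H]$, and $|s|\le\kappa=j(\kappa)$ in $N[K][H]$. By elementarity, there are $F^*\in j(\F)$ and $G^*\in j(\G)$ with $F^*\cap G^*\cap s=\0$. The sets
$$F=\{x<\lambda:j(x)\in F^*\},\qquad G=\{x<\lambda:j(x)\in G^*\}$$
are disjoint. If $B\in V[K]$ has cardinality at most $\kappa$ there and meshes with $\F$, then $j[B]=j(B)$ meets $F^*$, so that $B$ meets $F$. The same holds for $\G$ and $G$.

Since $H$ was arbitrary, $\Po$ separates $\F$ from $\G$ at $\kappa$ in $V[K]$. This contradicts Proposition \ref{prop:closed}. The last assertion follows from Lemma \ref{lem:transfer}.
\end{proof}

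Combining a $\sigma$-closed preservation lemma with a generic embedding is a classical method; see \cite{Dow}, \cite{Tall}, and \cite{Sch} for the preservation of countable tightness in a single space. What Proposition \ref{prop:closed} adds is that the relation between two filters is preserved under a convergence assumption on only one of them.

We call the extension in Theorem \ref{th:levy} with $\kappa=\omega_1$ the {\em L\'evy model}. It satisfies CH.

\begin{cor}\label{cor:manyfactors}
In the L\'evy model, if $t(Y)\le\omega_1$ and the spaces $X_\xi$ $(\xi<\omega_1)$ are strongly Fr\'echet, then $t(Y\times\prod_{\xi<\omega_1}X_\xi)\le\omega_1$.
\end{cor}
\begin{proof}
By induction, all finite subproducts have tightness at most $\omega_1$. Let $p\in\cl A$. For each finite set of coordinates, choose a subset of $A$ of cardinality at most $\aleph_1$ whose projection has the projection of $p$ in its closure. The union of these $\aleph_1$ sets has $p$ in its closure.
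\end{proof}

Fr\'echet topological groups are strongly Fr\'echet \cite{Ny}. In the L\'evy model, therefore, every countable product of Fr\'echet groups has tightness at most $\omega_1$. By \cite{To93}, this value is attained.

Recall that $X$ is {\em productively Fr\'echet} if and only if $X\times Y$ is Fr\'echet for every strongly Fr\'echet space $Y$ \cite{JM1}.

\begin{cor}\label{cor:reflect}
In the L\'evy model, the following are equivalent for a strongly Fr\'echet space $X$:
\begin{enumerate}
\item $X$ is productively Fr\'echet;
\item every subspace of $X$ of cardinality at most $\aleph_1$ is productively Fr\'echet;
\item $X\times Y$ is Fr\'echet for every strongly Fr\'echet space $Y$ of cardinality at most $\aleph_1$.
\end{enumerate}
Similarly, $X$ is productively countably tight if and only if all its subspaces of cardinality at most $\aleph_1$ are.
\end{cor}
\begin{proof}
Clearly (1) implies (2) and (3). Suppose that $Y$ is strongly Fr\'echet, that $p\in\cl A$ in $X\times Y$, and that no sequence in $A$ converges to $p$. By Theorem \ref{th:levy}, we may assume that $|A|\le\aleph_1$. The two projections of $A\cup\{p\}$ then witness the failure of (2) and of (3). The last assertion is proved in the same way, with $Y$ countably tight.
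\end{proof}

This fails in $L$. In Example \ref{ex:coherent} with $\kappa=\omega_2$, each subspace of $Z_\F$ of cardinality $\aleph_1$ is almost principal in the sense of \cite{JM2}, and hence productively Fr\'echet, while $Z_\F$ is not productively Fr\'echet.

\section{From meshing filters to Luzin systems}

The argument of section 3 is not available under PFA, and we will see that its conclusion is false there. We use instead a combinatorial witness modeled on the gaps of Hausdorff and Luzin. A {\em Luzin system} for $(\F,\G)$ is a sequence $(a_\xi,b_\xi)_{\xi<\omega_1}$, where each $a_\xi$ is a convergent set of $\F$ and each $b_\xi$ is a convergent set of $\G$, such that
\begin{equation}\label{eq:luzin}
\{\xi<\eta:|a_\eta\cap b_\xi|\le k\}\text{ is finite for all }\eta<\omega_1\text{ and }k\in\omega.
\end{equation}

\begin{lem}\label{lem:luzin}
If $(a_\xi,b_\xi)_{\xi<\omega_1}$ is a Luzin system for $(\F,\G)$, then $\bigcup_{\xi<\omega_1}b_\xi$ meshes with $\F\vee\G$. In particular, $m(\F,\G)\le\omega_1$.
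\end{lem}
\begin{proof}
Let $F\in\F$ and $G\in\G$. For some $k$, the set $S$ of all $\xi$ with $|a_\xi\setminus F|\le k$ and $|b_\xi\setminus G|\le k$ is uncountable. Pick $\eta\in S$ with $S\cap\eta$ infinite. By \eqref{eq:luzin}, there is $\xi\in S\cap\eta$ with $|a_\eta\cap b_\xi|>2k$. Some point of $a_\eta\cap b_\xi$ then lies in $F\cap G$.
\end{proof}

\begin{thm}[PFA]\label{th:pfa}
Let $\F$ be an $\alpha_2$-Fr\'echet filter that meshes with a strongly Fr\'echet filter $\G$. Either some point belongs to all members of $\F\vee\G$, or there is a Luzin system for $(\F,\G)$. In both cases, $m(\F,\G)\le\omega_1$.
\end{thm}

For countable underlying sets, Luzin gaps are provided by the Open Coloring Axiom, which Todor\v cevi\'c used to study products of Fr\'echet spaces \cite{To03}. For uncountable sets, the closest results are those of \cite{AT} and \cite{To00} on P-ideals, which correspond to $\alpha_1$-Fr\'echet filters. The convergent sets of the filters in Theorem \ref{th:pfa} need not generate P-ideals. The proof uses Todor\v cevi\'c's method of models as side conditions \cite{To89}.

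\begin{proof}
Let $X$ be the underlying set. Assume that $\F\vee\G$ is free, and fix an ultrafilter $\U\supseteq\F\vee\G$, which is then free as well. Fix a well-ordering $\lhd$ of $[X]^\omega$. Take $\theta$ so large that $H(\theta)$ contains all families of subsets of $X\cup\U$. Let $\C$ be the set of countable $M\prec H(\theta)$ that contain $X,\F,\G,\U$ and $\lhd$.

\smallskip
{\em The sets $a_K$ and $b_K$.} Let $K\in\C$. By Lemma \ref{lem:trace}(2), some convergent set of $\G$ is contained in $K$ and meets every member of $\U\cap K$. (The sequence given by the lemma has infinite range because $\U$ is free.) Let $b_K$ be the $\lhd$-least such set. As it is definable from $K$,
\begin{equation}\label{eq:def}
b_K\in K'\quad\text{whenever }K,K'\in\C\text{ and }K\in K'.
\end{equation}
Next consider the sets $U\cap M$, where $M\in(\C\cap K)\cup\{K\}$ and $U\in\U\cap M$. There are countably many of them, and each meshes with $\F$ by Lemma \ref{lem:trace}(1). Since $\F$ is strictly Fr\'echet, some sequence finer than $\F$ has a term in each of them. Let $a_K$ be its range. Removing a finite subset of $M$ from $U$ gives another member of $\U\cap M$. Hence $a_K$ is a convergent set of $\F$, and
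\begin{equation}\label{eq:hit}
a_K\cap U\cap M\text{ is infinite for }M\in(\C\cap K)\cup\{K\}\text{ and }U\in\U\cap M.
\end{equation}

\smallskip
{\em Large families.} For $\B\subseteq[X]^\omega$, let $S(\B)$ be the set of countable $N\subseteq X\cup\U$ for which some $b\in\B$ is contained in $N$ and meets every member of $\U\cap N$. Call $\B$ {\em large} if $S(\B)$ is stationary in $[X\cup\U]^\omega$. Large families are nonempty. Put $\B_x=\{b\in\B:x\in b\}$. We need two facts.
\begin{enumerate}
\item[(i)] If $K\in\C$, $\B\in K$ and $b_K\in\B$, then $\B$ is large.
\item[(ii)] If $\B$ is large, then $L(\B)=\{x\in X:\B_x\text{ is large}\}$ belongs to $\U$.
\end{enumerate}
For (i), the set $K\cap(X\cup\U)$ is in $S(\B)$, and it is in every club of $[X\cup\U]^\omega$ that belongs to $K$. By elementarity, $S(\B)$ is stationary. For (ii), suppose that $U=X\setminus L(\B)\in\U$. For each $N\in S(\B)$ with $U\in N$, choose a witness $b\in\B$ and a point $x_N\in b\cap U$. Then $x_N\in N$ and $N\in S(\B_{x_N})$. By pressing down, $x_N$ has a constant value $x\in U$ on a stationary set. Thus $\B_x$ is large, contrary to $x\in U$.

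\smallskip
{\em The poset.} Let $\Po$ consist of the finite subsets of $\C$ that are linearly ordered by $\in$. Put $q\le p$ if $q\supseteq p$ and
$$|a_K\cap b_N|\ge|p|\quad\text{whenever }K\in p,\ N\in q\setminus p\text{ and }N\in K.$$
This relation is transitive. We show that $\Po$ is proper.

Let $\chi$ be large, and let $M^*\prec H(\chi)$ be countable and contain all the objects defined so far. Then $M=M^*\cap H(\theta)$ belongs to $\C$. For $p\in\Po\cap M^*$, the condition $p\cup\{M\}$ extends $p$. To see that it is $(M^*,\Po)$-generic, let $D\in M^*$ be dense and open, and let $r\le p\cup\{M\}$ belong to $D$. We must find $r'\in D\cap M^*$ compatible with $r$.

Put $\bar r=r\cap M$, and list $r\setminus M$ as $M=K_1\in K_2\in\dots\in K_n$. Let $\T_n$ be the set of all tuples $(b_{N_1},\dots,b_{N_n})$ such that
$$\bar r\subseteq N_1\in N_2\in\dots\in N_n\quad\text{and}\quad\bar r\cup\{N_1,\dots,N_n\}\in D.$$
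Then $\T_n\in M^*\cap H(\theta)=M$. For $j<n$, define by downward induction
$$\T_j=\bigl\{t\in([X]^\omega)^j:\{b:t^\frown b\in\T_{j+1}\}\text{ is large}\bigr\}.$$
All these sets are in $M$. We claim that $(b_{K_1},\dots,b_{K_j})\in\T_j$ for all $j\le n$. This is clear for $j=n$. If it holds for $j+1$, then the family
$$\{b:(b_{K_1},\dots,b_{K_j},b)\in\T_{j+1}\}$$
contains $b_{K_{j+1}}$, and it belongs to $K_{j+1}$ by \eqref{eq:def}. So it is large by (i), which proves the claim. In particular, the empty tuple is in $\T_0$.

Suppose that $j<n$ and $t\in\T_j\cap M$. The family $\B=\{b:t^\frown b\in\T_{j+1}\}$ is large and belongs to $M$, so $L(\B)\in\U\cap M$ by (ii). Given $i\le n$, we can use \eqref{eq:hit} to pick $x\in a_{K_i}\cap L(\B)\cap M$ outside any prescribed finite set. Then $\B_x$ is again large and in $M$. Repeating this step $|r|$ times for each $i\le n$, we reach a large subfamily of $\B$ that belongs to $M$ and whose members meet each $a_{K_i}$ in at least $|r|$ points. Choose a member $b\in M$ of this subfamily. Then $t^\frown b\in\T_{j+1}\cap M$.

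After $n$ such extensions we have a tuple $(b_1,\dots,b_n)\in\T_n\cap M$ with $|a_{K_i}\cap b_j|\ge|r|$ for all $i,j\le n$. By elementarity, there is
$$r'=\bar r\cup\{N_1,\dots,N_n\}\in D\cap M^*$$
with $\bar r\subseteq N_1\in\dots\in N_n$ and $b_{N_j}=b_j$. Each $N_j$ belongs to $M$, so $r\cup r'$ is a condition. It extends $r'$, because no $K_i$ belongs to a member of $r'$. It extends $r$ by the choice of the $b_j$. Hence $\Po$ is proper.

\smallskip
{\em The Luzin system.} For $\alpha<\omega_1$, the conditions $p$ with $\alpha\in\bigcup p$ form a dense set, since we can add a model above all members of a given condition. By PFA, a filter $\Gamma\subseteq\Po$ meets these sets. Its union is an $\in$-chain $(M_\xi)_{\xi<\omega_1}$. Given $\eta$ and $k$, take $p\in\Gamma$ with $M_\eta\in p$ and $|p|>k$. If $\xi<\eta$ and $M_\xi\notin p$, then some $q\in\Gamma$ extends $p$ and contains $M_\xi$, so that $|a_{M_\eta}\cap b_{M_\xi}|>k$. Therefore $(a_{M_\xi},b_{M_\xi})_{\xi<\omega_1}$ is a Luzin system. The last assertion of the theorem follows from Lemma \ref{lem:luzin}.
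\end{proof}

In view of Lemma \ref{lem:transfer}, we obtain:

\begin{cor}[PFA]\label{cor:pfa}
If $X$ is $\alpha_2$-Fr\'echet and $Y$ is strongly Fr\'echet, then $t(X\times Y)\le\omega_1$.
\end{cor}

Under PFA, the equivalence of (1), (2) and (3) in Corollary \ref{cor:reflect} therefore holds for $\alpha_2$-Fr\'echet spaces, with the same proof.

A Tychonoff space $X$ is a {\em $\gamma$-space} if and only if $C_p(X)$ is Fr\'echet, and in that case $C_p(X)$ is strictly Fr\'echet \cite{GN}. By the theorem of Arhangel'skii and Pytkeev \cite{ArCp}, the tightness of $C_p(Z)$ is the supremum of the Lindel\"of numbers of the finite powers of $Z$. Applying this to the topological sum $Z$ of $X$ and $Y$, we get:

\begin{cor}
Under PFA, and also in the L\'evy model, the product of two $\gamma$-spaces has Lindel\"of number at most $\omega_1$.
\end{cor}

\section{Limits of stability}

We now show that neither factor in Corollary \ref{cor:pfa} can be taken from the next larger class, and that a third factor cannot be added. Recall that PFA implies $\MA$ and $\bb=2^{\aleph_0}=2^{\aleph_1}=\aleph_2$ \cite{Jech}.

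We will use repeatedly the following consequence of the definition of $\bb$.
\begin{quote}
$(\bullet)$ Let $c_k$ ($k\in\omega$) be countably infinite sets, and let $\mathcal E$ be a family of fewer than $\bb$ sets, each almost disjoint from every $c_k$. Then there are finite sets $s_k$ such that $\bigcup_k(c_k\setminus s_k)$ is almost disjoint from every member of $\mathcal E$.
\end{quote}

\subsection{A Fr\'echet factor}

The first example refines the classical scale argument for the product of a countable and an uncountable fan (\cite{Gr}; see also \cite{BL}).

\begin{thm}\label{th:fan}
There is an $\alpha_1$-Fr\'echet space $Y$ such that $t(X\times Y)\ge\bb$ for every Fr\'echet space $X$ that is not strongly Fr\'echet.
\end{thm}
\begin{proof}
Let $(f_\xi)_{\xi<\bb}$ be an unbounded family in $\omega^\omega$ that is strictly increasing for eventual domination. In $Z=\bb\times\omega$, put
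$$R_k=\bb\times\{k\},\qquad N_\beta=\{(\xi,k):\xi<\beta,\ f_\xi(k)\ge f_\beta(k)\}.$$
Let $\A$ consist of the countably infinite subsets of $Z$ that are almost disjoint from every $R_k$ and every $N_\beta$. It contains each $\{\xi\}\times\omega$. Let $\G=\F(\A)$ and $Y=Z_\G$. The complements of the $R_k$ and of the $N_\beta$ are in $\G$, so $\A$ is exactly the family of convergent sets of $\G$.

To check $\alpha_1$, let $c_k\in\A$ for $k\in\omega$, and choose $\beta$ with all $c_k\subseteq\beta\times\omega$. By $(\bullet)$, some $c=\bigcup_k(c_k\setminus s_k)$, with $s_k$ finite, is almost disjoint from every $R_l$ and from every $N_\gamma$ with $\gamma\le\beta$. For $\gamma>\beta$, the set $N_\gamma\cap(\beta\times\omega)$ is covered by $N_\beta$ and finitely many $R_l$. Hence $c\in\A$.

Now let $\N(x)$ be Fr\'echet but not strongly Fr\'echet, as witnessed by a decreasing sequence $(A_k)_k$. After dropping finitely many terms, no $A_k$ meets $\bigcap\N(x)$. So we can choose pairwise disjoint convergent sets $\{x_{k,l}:l\in\omega\}\subseteq A_k$, enumerated without repetition. No convergent set meets infinitely many of them. By Fr\'echetness, the trace of $\N(x)$ on their union is therefore generated by the sets
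$$W_g=\{x_{k,l}:l\ge g(k)\},\qquad g\in\omega^\omega.$$
Let $A=\{(x_{k,f_\xi(k)},(\xi,k)):\xi<\bb,\ k\in\omega\}$. For every $g$, some $f_\xi$ exceeds $g$ infinitely often, and every member of $\G$ almost contains $\{\xi\}\times\omega$. Hence $(x,\infty)\in\cl A$. A subset of $A$ of cardinality less than $\bb$ involves only ordinals $\xi$ below some $\beta<\bb$, and so it misses $W_{f_\beta}\times(Z\setminus N_\beta)$.
\end{proof}

Together with Corollary \ref{cor:pfa}, this characterizes strong Fr\'echetness by the tightness of products.

\begin{cor}[PFA]
The following are equivalent for a Fr\'echet space $X$:
\begin{enumerate}
\item $X$ is strongly Fr\'echet;
\item $t(X\times Y)\le\omega_1$ for every $\alpha_2$-Fr\'echet space $Y$;
\item $t(X\times Y)\le\omega_1$ for every $\alpha_1$-Fr\'echet space $Y$.
\end{enumerate}
\end{cor}

\subsection{Two $\alpha_3$-Fr\'echet factors}

The property $\alpha_3$ can be witnessed by sets of ordinals of order type at most $\omega^2$. Martin's axiom separates such sets, much as it uniformizes ladder systems \cite{DS}.

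\begin{lem}[$\MA$]\label{lem:uniform}
Let $\eta<\omega_2$ be a limit ordinal. Let $\A$ and $\B$ be families of at most $\aleph_1$ bounded subsets of $\eta$, each of order type at most $\omega^2$. Assume that for each $\gamma<\eta$ there is $V_\gamma\subseteq\gamma$ such that $a\cap\gamma\subseteq^*V_\gamma$ and $b\cap V_\gamma$ is finite for all $a\in\A$ and $b\in\B$. Then some $V\subseteq\eta$ almost contains each member of $\A$ and is almost disjoint from each member of $\B$.
\end{lem}
\begin{proof}
The assumptions imply that members of $\A$ are almost disjoint from members of $\B$. A condition is a triple $(s,a,b)$, where $s$ is a finite partial function from $\eta$ to $2$, where $a$ and $b$ are finite unions of members of $\A$ and of $\B$ respectively, and where $a\cap b\subseteq\dom s$. A condition $(s',a',b')$ extends $(s,a,b)$ if it is larger in each coordinate, and $s'$ equals $1$ at the points of $a$ and $0$ at the points of $b$ that lie in $\dom s'\setminus\dom s$.

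We can extend any condition to put a given point in $\dom s$, or to include a given member of $\A$ in $a$ or of $\B$ in $b$. For a filter meeting the corresponding $\aleph_1$ dense sets, the set $V$ of points with value $1$ is as required. It remains to verify the countable chain condition.

Let $(s_\xi,a_\xi,b_\xi)$, $\xi<\omega_1$, be conditions, and put $c_\xi=a_\xi\cup b_\xi$. These sets have order type less than $\omega^3$, so we may assume that they all have the same order type $\tau$.

We first thin out the family so that, for some $\gamma<\eta$, the sets $c_\xi\setminus\gamma$ are pairwise disjoint. This is trivial if uncountably many $c_\xi$ lie below one $\gamma<\eta$. Otherwise $\cf\eta=\omega_1$, and there is a least $\iota<\tau$ such that the $\iota$-th elements of the $c_\xi$ are unbounded in $\eta$. Choose $\gamma<\eta$ above all elements in earlier positions. Then select $\aleph_1$ of the sets recursively, so that the $\iota$-th element of each lies above $\gamma$ and above all sets selected before.

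Extend each $s_\xi$ so that its domain contains the finite sets $(a_\xi\cap\gamma)\setminus V_\gamma$ and $b_\xi\cap V_\gamma$. Then
\begin{equation}\label{eq:cross}
a_\xi\cap b_{\xi'}\subseteq\dom s_\xi\cup\dom s_{\xi'}\quad\text{for all }\xi,\xi'.
\end{equation}
Thinning out and reindexing again, we may assume the following. The domains form a $\Delta$-system, and the $s_\xi$ agree on its root. The parts $d_\xi$ outside the root have the same size $n$, and for each $i<n$ the $i$-th element of $d_\xi$ increases with $\xi$. Finally, $d_{\xi'}\cap c_\xi=\0$ for $\xi<\xi'$.

Let $\xi'=\omega^3$. The set of $\xi<\xi'$ with $d_\xi\cap c_{\xi'}\ne\0$ is a union of $n$ sets of order type at most $\tau$, so it is not all of $\omega^3$. For any $\xi<\xi'$ outside it, the coordinatewise union of the two conditions is a condition by \eqref{eq:cross}, and it extends both.
\end{proof}

\begin{thm}\label{th:alpha3}
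Assume $\MA$ and $2^{\aleph_1}=\aleph_2$. There are meshing free $\alpha_3$-Fr\'echet filters $\F$ and $\G$ on $\omega_2$ with $m(\F,\G)=\omega_2$.
\end{thm}
\begin{proof}
Let $S=\{\eta<\omega_2:\cf\eta=\omega\}$. By a theorem of Shelah \cite{Sh}, $2^{\aleph_1}=\aleph_2$ gives a diamond sequence $(D_\eta)_{\eta\in S}$: every $F\subseteq\omega_2$ satisfies $F\cap\eta=D_\eta$ for stationarily many $\eta\in S$.

A {\em task} is a sequence $(c_k)_k$ of subsets of $\omega_2$ of order type $\omega$ whose suprema are constant or strictly increasing. List the tasks in order type $\omega_2$, each appearing cofinally often. We construct increasing families $\A_\eta$ and $\B_\eta$, each consisting of at most $\aleph_1$ subsets of $\eta$ of order type $\omega$ or $\omega^2$, and sets $V_\eta\subseteq\eta$, such that
\begin{equation}\label{eq:sep}
a\cap\gamma\subseteq^*V_\gamma\ \text{ and }\ b\cap V_\gamma\text{ is finite}\qquad(\gamma\le\eta,\ a\in\A_\eta,\ b\in\B_\eta).
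\end{equation}
We start with empty sets.

At stage $\eta+1$, put $V_{\eta+1}=V_\eta$ and consider the $\eta$-th task $(c_k)_k$. Suppose that each $c_k$ is contained in a member of $\A_\eta$. Since $\bb>\aleph_1$, we can use $(\bullet)$ to find finite sets $s_k$ such that $a=\bigcup_k(c_k\setminus s_k)$ is almost disjoint from $\gamma\setminus V_\gamma$ for every $\gamma\le\eta$. Enlarging the $s_k$, we can arrange that $a$ has order type $\omega$ if the suprema are constant, and $\omega^2$ if they increase. Add $a$ to $\A_\eta$. If each $c_k$ is contained in a member of $\B_\eta$, proceed in the same way with the sets $V_\gamma$ in place of $\gamma\setminus V_\gamma$. In all other cases, add nothing.

At a limit stage $\eta$, take the unions of the earlier families and let $V$ be given by Lemma \ref{lem:uniform}. If $\eta\notin S$, put $V_\eta=V$. If $\eta\in S$, choose a cofinal set $c^\eta\subseteq\eta$ of order type $\omega$ that is either contained in $D_\eta$ or disjoint from it. In the first case, add $c^\eta$ to $\B_\eta$ and put $V_\eta=V\setminus c^\eta$. In the second, add it to $\A_\eta$ and put $V_\eta=V\cup c^\eta$. As $c^\eta$ is almost disjoint from every $\gamma<\eta$, condition \eqref{eq:sep} is preserved.

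Let $\A=\bigcup_\eta\A_\eta$ and $\B=\bigcup_\eta\B_\eta$. Both are nonempty, because $\0$ and $\omega_2$ are guessed. Put $\F=\F(\A)$ and $\G=\F(\B)$.

Every convergent set of $\F$ contains a set of order type $\omega$ that lies in a member of $\A$. Given countably many convergent sets, we may therefore shrink them and pass to a subsequence so as to obtain a task whose terms lie in members of $\A$. This task is treated at some late enough stage, and the set added there almost contains each of its terms. Hence $\F$ is $\alpha_3$-Fr\'echet, and so is $\G$.

Suppose that $F\in\F$ and $G\in\G$ are disjoint, and pick $\eta\in S$ with $D_\eta=F\cap\eta$. Either $c^\eta\subseteq F$ and $c^\eta\in\B$, or $c^\eta\cap F=\0$ and $c^\eta\in\A$. Both are impossible, so $\F\mesh\G$. Finally, for $\gamma<\omega_2$, condition \eqref{eq:sep} gives $V_\gamma\cup(\omega_2\setminus\gamma)\in\F$ and $\omega_2\setminus V_\gamma\in\G$. These two sets have no common point below $\gamma$. Thus $m(\F,\G)=\omega_2$.
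\end{proof}

In particular, under PFA there are strongly Fr\'echet spaces that are not productively $\omega_1$-tight, and the bound of Theorem \ref{th:levy} fails even when both factors are strongly Fr\'echet.

\subsection{Three $\alpha_2$-Fr\'echet factors}

Call two families {\em orthogonal} if each member of one is almost disjoint from each member of the other. The next lemma is the absence of small triple gaps under Martin's axiom, due to Avil\'es and Todor\v cevi\'c \cite{AvT}. We include the short proof.

\begin{lem}[$\MA$]\label{lem:triple}
Let $\A^1,\A^2,\A^3$ be pairwise orthogonal families of at most $\aleph_1$ subsets of $\omega$. There is a partition $\omega=P_1\cup P_2\cup P_3$ such that $P_i$ is almost disjoint from each member of $\A^i$.
\end{lem}
\begin{proof}
A condition consists of a function $s:n\to\{1,2,3\}$ and finite unions $a_i$ of members of $\A^i$ that are pairwise disjoint outside $n$. An extension may enlarge $s$ and the $a_i$, but may not give the value $i$ to a new point of the old set $a_i$.

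Two conditions with the same $s$ are compatible. Indeed, each of them forbids at most one value at each point outside $n$, so we can extend $s$ past the finitely many points where the three combined unions overlap. The poset is therefore $\sigma$-linked. Take a filter that meets the dense sets lengthening $s$ and including each member of each $\A^i$. Let $P_i$ be the set of points with value $i$.
\end{proof}

\begin{thm}\label{th:three}
Assume $\MA$ and $2^{\aleph_0}=\aleph_2$. There are three $\alpha_2$-Fr\'echet spaces, two of them countable, whose product has tightness $\omega_2$.
\end{thm}
\begin{proof}
Let $Z=\omega\times\omega$, and let $\J$ be the ideal of subsets of $Z$ with finite vertical sections. Since $\bb=\aleph_2$, any $\aleph_1$ members of $\J$ are almost contained in a single member. Let $\pi:\omega_2\times Z\to Z$ be the projection.

For $\eta<\omega_2$, we construct increasing families $\A^1_\eta,\A^2_\eta,\A^3_\eta$ of at most $\aleph_1$ infinite sets, and sets $V^1_\eta,V^2_\eta\in\J$. Writing $V^3_\eta=\eta\times(Z\setminus(V^1_\eta\cup V^2_\eta))$, we require:
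\begin{enumerate}
\item[(a)] each member of $\A^3_\eta$ is a subset of $\eta\times Z$ on which $\pi$ is one-to-one;
\item[(b)] $\A^1_\eta$, $\A^2_\eta$ and $\{\pi[a]:a\in\A^3_\eta\}$ are pairwise orthogonal subfamilies of $\J$;
\item[(c)] each member of $\A^i_\eta$ is almost disjoint from $V^i_\gamma$, for $\gamma\le\eta$ and $i\le3$.
\end{enumerate}
We start with empty families and take unions at limits. Once the families of stage $\eta$ are defined, apply Lemma \ref{lem:triple} on $Z$ to the three families in (b). Take $J\in\J$ almost containing all their members, and put $V^i_\eta=P_i\cap J$ for $i=1,2$. This gives (c) for $\gamma=\eta$.

In passing from $\eta$ to $\eta+1$, we treat one of $\aleph_2$ tasks, each listed cofinally often. They are of two kinds.

The first kind is a sequence $(c_k)_k$ of countably infinite sets. We act only if, for some $i$, each $c_k$ is contained in a member of $\A^i_\eta$. Shrink the $c_k$ to infinite sets that are pairwise disjoint, and that have pairwise disjoint projections if $i=3$. By $(\bullet)$, we can remove a finite set from each of them so that their union is almost disjoint from the following sets: the $V^i_\gamma$ with $\gamma\le\eta$, the vertical lines of $Z$, and the members of the two other families in (b). For $i=3$, the last two groups are replaced by their preimages under $\pi$. Add this union to $\A^i_\eta$.

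The second kind is a pair $(F_1,F_2)$ of subsets of $Z$. Choose an infinite $B\in\J$ that is almost disjoint from all members of the families in (b) and from all $V^1_\gamma$ and $V^2_\gamma$ with $\gamma\le\eta$. Shrinking $B$, we may assume that $B\subseteq F_1\cap F_2$ or that $B\cap F_i=\0$ for some $i\in\{1,2\}$. In the first case, add $\{\eta\}\times B$ to $\A^3_\eta$. In the second, add $B$ to $\A^i_\eta$. Both kinds of step preserve (a), (b) and (c).

Let $\A^i=\bigcup_\eta\A^i_\eta$. The tasks $(\0,Z)$, $(Z,\0)$ and $(Z,Z)$ show that these families are nonempty. Let $\F_i=\F(\A^i)$, a filter on $Z$ for $i=1,2$ and on $\omega_2\times Z$ for $i=3$. Each convergent set of $\F_i$ has infinite intersection with a member of $\A^i$, so the tasks of the first kind make $\F_i$ $\alpha_2$-Fr\'echet.

In the product of the three associated spaces, consider
$$A=\{(z,z,(\xi,z)):\xi<\omega_2,\ z\in Z\}.$$
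Let $F_i\in\F_i$ for $i\le3$. When $(F_1,F_2)$ was treated, the first case must have occurred, and $F_3$ almost contains the set $\{\eta\}\times B$ added then. So $A$ meets $F_1\times F_2\times F_3$, and $(\infty,\infty,\infty)\in\cl A$.

A subset of $A$ of cardinality at most $\aleph_1$ involves only ordinals $\xi$ below some $\gamma<\omega_2$. By (c), the complement of $V^i_\gamma$ is in $\F_i$ for each $i$. The product of these three complements misses the subset. As the product space has cardinality $\aleph_2$, its tightness is $\omega_2$.
\end{proof}

\section{Comparison of the classes}

Corollary \ref{cor:pfa} and Theorems \ref{th:fan} and \ref{th:alpha3} decide the bound $\omega_1$ for every pair of classes in the hierarchy.

\begin{thm}[PFA]\label{th:table}
In the table below, an entry $\omega_1$ means that every product of a space from the row class with a space from the column class has tightness at most $\omega_1$, and that this value is attained. An entry ${\ge}\,\omega_2$ means that some such product has tightness at least $\omega_2$.
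\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{l|ccccc}
 & $\alpha_1$ & $\alpha_2$ & $\alpha_3$ & {\rm strongly Fr\'echet} & {\rm Fr\'echet}\\
\hline
$\alpha_1${\rm -Fr\'echet} & $\omega_1$ & $\omega_1$ & $\omega_1$ & $\omega_1$ & ${\ge}\,\omega_2$\\
$\alpha_2${\rm -Fr\'echet} & $\omega_1$ & $\omega_1$ & $\omega_1$ & $\omega_1$ & ${\ge}\,\omega_2$\\
$\alpha_3${\rm -Fr\'echet} & $\omega_1$ & $\omega_1$ & ${\ge}\,\omega_2$ & ${\ge}\,\omega_2$ & ${\ge}\,\omega_2$\\
{\rm strongly Fr\'echet} & $\omega_1$ & $\omega_1$ & ${\ge}\,\omega_2$ & ${\ge}\,\omega_2$ & ${\ge}\,\omega_2$
\end{tabular}
\end{center}
\end{thm}
\begin{proof}
The entries $\omega_1$ follow from Corollary \ref{cor:pfa} and from Example \ref{ex:coherent} with $\kappa=\omega_1$. The last column follows from Theorem \ref{th:fan}, applied to the countable sequential fan. The remaining entries follow from Theorem \ref{th:alpha3} and Lemma \ref{lem:transfer}(2).
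\end{proof}

In the L\'evy model, every entry of this table is $\omega_1$, by Theorem \ref{th:levy}. In $L$, no entry has a bound, by Example \ref{ex:coherent}.

The lower bounds $\omega_2$ cannot be raised on the basis of PFA, granted the consistency of PFA with a strongly compact cardinal $\mu$. Indeed, PFA is preserved by $\omega_2$-closed forcing \cite{KY}, hence by $\Col(\omega_2,{<}\mu)$. By Theorem \ref{th:levy}, every strongly Fr\'echet space is productively $\omega_2$-tight in that extension.

Fr\'echet groups are covered by Theorem \ref{th:levy}, but not by Theorem \ref{th:pfa} unless one of them is $\alpha_2$. We leave the following open.

\begin{question}
Does PFA imply that the product of two Fr\'echet topological groups has tightness at most $\omega_1$?
\end{question}

\begin{thebibliography}{99}

\bibitem{AT} U. Abraham and S. Todor\v cevi\'c, {\em Partition properties of $\omega_1$ compatible with CH}, Fund. Math. 152 (1997), 165--181.

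\bibitem{Ar} A. V. Arhangel'skii, {\em The frequency spectrum of a topological space and the product operation}, Trans. Moscow Math. Soc. 40 (1981), 163--200.

\bibitem{ArCp} A. V. Arhangel'skii, {\em Topological function spaces}, Kluwer, Dordrecht, 1992.

\bibitem{AvT} A. Avil\'es and S. Todor\v cevi\'c, {\em Multiple gaps}, Fund. Math. 213 (2011), 15--42.

\bibitem{BLH} J. Bergfalk and C. Lambie-Hanson, {\em The cohomology of the ordinals I: Basic theory and consistency results}, arXiv:1902.02736.

\bibitem{BL} J. Brendle and T. LaBerge, {\em Forcing tightness in products of fans}, Fund. Math. 150 (1996), 211--226.

\bibitem{DS} K. J. Devlin and S. Shelah, {\em A weak version of $\diamondsuit$ which follows from $2^{\aleph_0}<2^{\aleph_1}$}, Israel J. Math. 29 (1978), 239--247.

\bibitem{Dow} A. Dow, {\em Two applications of reflection and forcing to topology}, in: General topology and its relations to modern analysis and algebra VI, Heldermann, Berlin, 1988, 155--172.

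\bibitem{EGKTT} K. Eda, G. Gruenhage, P. Koszmider, K. Tamano and S. Todor\v cevi\'c, {\em Sequential fans in topology}, Topology Appl. 67 (1995), 189--220.

\bibitem{GN} J. Gerlits and Zs. Nagy, {\em Some properties of $C(X)$, I}, Topology Appl. 14 (1982), 151--161.

\bibitem{Gr} G. Gruenhage, {\em $k$-spaces and products of closed images of metric spaces}, Proc. Amer. Math. Soc. 80 (1980), 478--482.

\bibitem{Jech} T. Jech, {\em Set theory}, third edition, Springer, Berlin, 2003.

\bibitem{JM1} F. Jordan and F. Mynard, {\em Productively Fr\'echet spaces}, Czechoslovak Math. J. 54 (2004), 981--990.

\bibitem{JM2} F. Jordan and F. Mynard, {\em Compatible relations on filters and stability of local topological properties under supremum and product}, arXiv:math/0409609.

\bibitem{KY} B. K\"onig and Y. Yoshinobu, {\em Fragments of Martin's Maximum in generic extensions}, Math. Log. Q. 50 (2004), 297--302.

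\bibitem{LL} T. LaBerge and A. Landver, {\em Reflection and weakly collectionwise Hausdorff spaces}, arXiv:math/9210203.

\bibitem{Mal} V. I. Malykhin, {\em On the tightness and the Suslin number of $\exp X$ and of a product of spaces}, Soviet Math. Dokl. 13 (1972), 496--499.

\bibitem{Ny} P. J. Nyikos, {\em Metrizability and the Fr\'echet--Urysohn property in topological groups}, Proc. Amer. Math. Soc. 83 (1981), 793--801.

\bibitem{Sch} M. Scheepers, {\em Remarks on countable tightness}, Topology Appl. 161 (2014), 407--432.

\bibitem{Sh} S. Shelah, {\em Diamonds}, Proc. Amer. Math. Soc. 138 (2010), 2151--2161.

\bibitem{Tall} F. D. Tall, {\em On the cardinality of Lindel\"of spaces with points $G_\delta$}, Topology Appl. 63 (1995), 21--38.

\bibitem{To89} S. Todor\v cevi\'c, {\em Partition problems in topology}, Contemp. Math. 84, Amer. Math. Soc., Providence, 1989.

\bibitem{To93} S. Todor\v cevi\'c, {\em Some applications of $S$ and $L$ combinatorics}, Ann. New York Acad. Sci. 705 (1993), 130--167.

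\bibitem{To00} S. Todor\v cevi\'c, {\em A dichotomy for P-ideals of countable sets}, Fund. Math. 166 (2000), 251--267.

\bibitem{To03} S. Todor\v cevi\'c, {\em A proof of Nogura's conjecture}, Proc. Amer. Math. Soc. 131 (2003), 3919--3923.

\bibitem{Us} T. Usuba, {\em A note on $\delta$-strongly compact cardinals}, Topology Appl. 301 (2021), 107538.

\end{thebibliography}

\end{document}
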